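\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{\sc Remark}[section]
\numberwithin{equation}{section}

\newcommand{\ep}{\varepsilon}
\newcommand{\La}{\Lambda}
\newcommand{\ph}{\varphi}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\pf}{\noindent {\it Proof. \,}}
\newcommand{\sub}[2]{\vskip4mm {\bf #1.} {\sc #2}\vskip2mm}

\begin{document}

\begin{center}
{\Large The two-sided exit problem\\
for an arbitrary random walk on $\mathbb{Z}$:\\[1mm]
an exact representation and all limit laws}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip6mm

\begin{abstract}
Let $P_x(\La_R)$ be the probability that a random walk on $\mathbb{Z}$ started at $x$ leaves $[0,R]$ upwards. With no moment or regularity assumption, we show that $x\mapsto P_x(\La_R)$ is the distribution function of an occupation time of a two-state Markov chain, whose transitions are read off from the excursion heights of the walk. We deduce that if $P_{\xi R}(\La_R)$ converges for $\xi$ in some interval, however short, then the limit is a constant or a beta distribution function. The second case occurs exactly when the walk is attracted, without centring, to a stable law charging both half-lines, and we then find the asymptotic form of $P_x(\La_R)$ uniformly in $x$. We also give a necessary and sufficient condition on the step distribution for $P_x(\La_R)\sim V(x)/V(R)$ to hold uniformly, $V$ being the descending ladder renewal function. The representation extends to L\'evy processes that are regular for both half-lines.
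\end{abstract}

\vskip6mm
\section{Introduction}

Consider a random walk $S=(S_n)$ on $\mathbb{Z}$ whose steps are independent copies of a variable $X$. We write $P_x$ and $E_x$ when $S_0=x$, and $P$ and $E$ when $S_0=0$. Our only standing assumption is
$$P[X>0]\,P[X<0]>0.$$
For an integer $R\ge0$ put
$$\tau_R=\inf\{n\ge0: S_n\notin[0,R]\},\qquad \La_R=\{S_{\tau_R}>R\}.$$
A real number standing in place of a lattice point or a discrete time is replaced by its integer part. Let $U$ and $V$ be the renewal functions of the strictly ascending and strictly descending ladder heights, with $U(0)=V(0)=1$. For real $x\ge 0$ put
$$H_\pm(x)=P[\pm X>x],\qquad H=H_++H_-,\qquad A(x)=\int_0^x[H_+(t)-H_-(t)]\,dt .$$

The two-sided exit problem asks how $P_x(\La_R)$ behaves for large $R$. Two kinds of answer have been central. The first is a scaling limit
\begin{equation}\label{lim}
P_{\xi R}(\La_R)\longrightarrow Q(\xi)\qquad(R\to\infty).
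\end{equation}
It holds with $Q(\xi)=\xi$ for centred walks of finite variance \cite[Section 22]{S}. Kesten \cite{K}, in a symmetric setting, and Rogozin \cite{R} obtained it for asymptotically stable walks, with $Q$ a beta distribution function. The second is the relation
\begin{equation}\label{VV}
P_x(\La_R)\sim V(x)/V(R)\qquad\mbox{uniformly for }0\le x\le R .
\end{equation}
Uchiyama \cite{U1} found four sufficient conditions for (\ref{VV}) and showed that they are exhaustive among asymptotically stable walks. In \cite{U2} he treated a class for which (\ref{VV}) fails, namely $A(x)/xH(x)\to-\infty$, under regularity conditions on the tails.

Here we determine all the walks that satisfy (\ref{lim}) and all those that satisfy (\ref{VV}). Both results use an identity valid for every walk, which we state first.

\sub{1.1}{An exact representation.}

The tails of the height of an excursion above the minimum, and of the depth of an excursion below the maximum, are
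$$\pi(R)=P_0(\La_R),\qquad \hat\pi(R)=1-P_R(\La_R).$$
Both are positive and non-increasing, and $\pi(0)+\hat\pi(0)=1$. With $\pi(-1)=\hat\pi(-1)=1$, put
$$\lambda_n=1-\frac{\pi(n)}{\pi(n-1)},\qquad \hat\lambda_n=1-\frac{\hat\pi(n)}{\hat\pi(n-1)}\qquad(n\ge0).$$
Under a law $\bP$, let $(J_n)_{n\ge0}$ be the Markov chain on $\{0,1\}$ with $\bP[J_0=0]=\pi(0)$ and
$$\bP[J_n=1\,|\,J_{n-1}=0]=\lambda_n,\qquad \bP[J_n=0\,|\,J_{n-1}=1]=\hat\lambda_n .$$
Thus the chain spends all of $[0,R]$ at $0$ with probability $\pi(R)$, and at $1$ with probability $\hat\pi(R)$. Let $N_R=J_0+\cdots+J_R$.

\begin{theorem}\label{thm1}
For every walk, every $R\ge0$ and every $x\in\mathbb{Z}$,
$$P_x(\La_R)=\bP[N_R\le x].$$
\end{theorem}

\begin{rem}
(a) The theorem comes from a three-term recurrence. This is a form of the Szeg\H{o} recursion for Toeplitz matrices, which was applied to symmetric walks by Spitzer and Stone \cite{SS} and extended to the non-Hermitian case by Baxter \cite{Ba}. Its reading as the law of an occupation time appears to be new.

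(b) The pair $(\pi,\hat\pi)$ determines the law of $X$ given $X\ne0$. Indeed, conditioning on the first step gives
$$\sum_{y=1}^{R+1}\bP[N_R=y]\,P[X\ge y]=\pi(R)P[X<0].$$
This system and its mirror image are triangular.
\end{rem}

\sub{1.2}{The limit laws and their domains of attraction.}

For $\beta,\gamma>0$ and $0\le\xi\le1$ put
$$\Phi_{\beta,\gamma}(\xi)=\frac{\Gamma(\beta+\gamma)}{\Gamma(\beta)\Gamma(\gamma)}\int_0^1t^{\beta-1}(1-\xi t)^{\gamma-1}dt ,$$
so that $\xi^\beta\Phi_{\beta,\gamma}(\xi)$ is the ${\rm Beta}(\beta,\gamma)$ distribution function.

\begin{theorem}\label{thm2}
If (\ref{lim}) holds for all $\xi$ in some open interval $I\subset(0,1)$, then it holds for all $0<\xi<1$, and $Q$ is a constant or a beta distribution function with both parameters in $(0,1]$. More precisely:
\vskip1mm
{\rm (i)} The following are equivalent.
\begin{itemize}
\item[{\rm (a)}] (\ref{lim}) holds on some open interval on which $Q$ is not constant.
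\item[{\rm (b)}] $\pi$ and $\hat\pi$ vary regularly, with negative indices $-\beta$ and $-\gamma$.
\item[{\rm (c)}] For some constants $c_n>0$, $S_n/c_n$ converges in law to a strictly stable variable $Y_1$, of index $\alpha\in(0,2]$ say, with $\rho:=P[Y_1>0]\in(0,1)$.
\end{itemize}
In this case $\beta=\alpha(1-\rho)$, $\gamma=\alpha\rho$, $Q$ is the ${\rm Beta}(\beta,\gamma)$ distribution function, and
\begin{equation}\label{unif}
P_x(\La_R)\sim\Phi_{\beta,\gamma}\Big(\frac xR\Big)\frac{V(x)}{V(R)}\qquad\mbox{uniformly for }0\le x\le R .
\end{equation}

{\rm (ii)} For $0<p<1$, (\ref{lim}) holds with $Q\equiv p$ if and only if $H$ varies slowly and $H_+(x)/H(x)\to p$.
\end{theorem}

\begin{rem}
The remaining limits, $Q\equiv1$ and $Q\equiv0$, were characterised by Griffin and McConnell \cite{GM} and by Kesten and Maller \cite{KM,KM2}. They correspond to $P[S_n>0]\to1$ and $P[S_n<0]\to 1$. The implication (c)$\Rightarrow$(a) is due to Rogozin, and (c)$\Rightarrow$(b) to Doney \cite{D} (see also \cite{U1}). The main content of the theorem is the converse. Note that (a) concerns only the side of exit, and not its time or position.
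\end{rem}

\begin{rem}
At $x=0$, (\ref{unif}) reads
$$P(\La_R)V(R)\longrightarrow\frac{\Gamma(\alpha)}{\Gamma(\alpha\rho)\,\Gamma(1+\alpha(1-\rho))}.$$
This evaluates the limit whose existence is stated in \cite[Corollary 1]{U1}. For $\rho=1/2$ it agrees with the value that Klinger, Voituriez and B\'enichou \cite{KVB} derived, non-rigorously, for symmetric continuous steps.
\end{rem}

\sub{1.3}{A criterion for (\ref{VV}).}

Put $A^-=\max\{-A,0\}$, $c(x)=\int_0^xtH(t)dt$, $D(x)=c(x)+x|A(x)|$, and
$$\delta_1(x)=\frac{x^2H_+(x)+xA^-(x)}{D(x)},\qquad
\delta_2(x)=\frac1{D(x)}\int_0^x\big[tH_-(t)+A^-(t)\big]dt .$$

\begin{theorem}\label{thm3}
The relation (\ref{VV}) holds if and only if
\begin{equation}\label{crit}
\min\{\delta_1(x),\delta_2(x)\}\longrightarrow0\qquad(x\to\infty).
\end{equation}
\end{theorem}

Roughly, $\delta_1(x)$ is small when the walk, seen at scale $x$, has neither upward jumps nor a downward drift, and $\delta_2(x)$ is small when it does not move downwards at all. The criterion asks for one of the two at every large scale.

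\begin{rem}
Two special cases already contain the conditions (C1)--(C4) of \cite{U1}. First let $EX=0$, and put $\eta_\pm(x)=\int_x^\infty H_\pm$ and $m=c+x(\eta_++\eta_-)$. If $x\eta_+(x)=o(m(x))$, then $\delta_1\to0$, because $m$ is non-decreasing, $D\ge m-2x\eta_+$, $A^-\le\eta_+$ and $xH_+(x)\le2\eta_+(x/2)$. This covers (C1) and (C2). Secondly, the proof shows that (\ref{VV}) holds whenever $P_R(\La_{2R})\to1$. This covers (C3) and (C4).
\end{rem}

\sub{1.4}{Processes on the real line.}

Let $\Pi$ and $\hat\Pi$ be positive, continuous and non-increasing on $(0,\infty)$, with $\Pi(0+)\hat\Pi(0+)=\infty$. Take independent Poisson point processes on $(0,\infty)$ with intensities $-d\log\Pi$ and $-d\log\hat\Pi$, and give their points the marks $1$ and $0$ respectively. Let $\cJ_t$ be the mark of the last point in $(0,t]$. We call $\cJ$ the $(\Pi,\hat\Pi)$-chain.

\begin{theorem}\label{thm4}
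Let $Y$ be a L\'evy process for which $0$ is regular for both $(0,\infty)$ and $(-\infty,0)$. Let $Q_r(x)$ be the probability that $Y$, started at $x$, leaves $[0,r]$ upwards. Then the limits
$$\Pi(t)=\lim_{x\downarrow0}\frac{Q_t(x)}{Q_1(x)},\qquad
\hat\Pi(t)=\lim_{x\downarrow0}\frac{1-Q_t(t-x)}{1-Q_1(1-x)}$$
exist. They are positive, continuous, non-increasing and unbounded, and the $(\Pi,\hat\Pi)$-chain satisfies
$$Q_r(x)=\bP\Big[\int_0^r\cJ_t\,dt\le x\Big]\qquad(0\le x\le r).$$
\end{theorem}

Without upward jumps one has the classical formula $Q_r(x)=W(x)/W(r)$, where $W$ is the scale function \cite[Chapter VII]{Be}. Theorem \ref{thm4} shows that with jumps of both signs two functions of one variable still suffice.

\begin{proposition}\label{prop1}
The first assertion of Theorem \ref{thm2}, the equivalence of {\rm (a)} and {\rm (c)}, and part {\rm (ii)} remain true for real-valued $X$.
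\end{proposition}

Section 2 collects the standard facts we need. Section 3 proves Theorem \ref{thm1} and derives some inequalities from it. Theorems \ref{thm2} and \ref{thm3} are proved in Sections 4 and 5, and the results on the real line in Section 6.

\section{Preliminaries}

Write $h_R(x)=P_x(\La_R)$. This is non-decreasing in $x\in\mathbb{Z}$, vanishes for $x<0$ and equals $1$ for $x>R$. A hat denotes the corresponding object for $-S$. Thus $\hat h_R(x)=1-h_R(R-x)$, $\hat V=U$ and $\hat J=1-J$, and every statement has a dual. By the strong Markov property,
\begin{equation}\label{mult}
h_R(x)\ge h_r(x)h_R(r)\qquad(0\le x\le r\le R).
\end{equation}

Let $Z\le\infty$ be the first strictly ascending ladder height, and let $u$, $v$ be the renewal sequences belonging to $U$, $V$. Any $x+1$ consecutive terms of $u$ sum to at most $U(x)$, so $U$ is subadditive; the same holds for $V$. The Green function of $S$ killed on entering $(-\infty,-1]$ is
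\begin{equation}\label{green}
g(x,y)=\hat g(y,x)=v_0\sum_{k=0}^{x\wedge y}v(x-k)u(y-k),\qquad v_0=g(0,0)
\end{equation}
\cite[Section 19]{S}. Summing over one variable gives
\begin{equation}\label{time}
E_x\tau_R\le v_0V(x)U(R),\qquad \sum_{y=0}^xg(y,z)\le v_0V(x)U(x)\quad(z\ge0).
\end{equation}
Decomposing at the last position before the first ladder epoch gives, for integers $r\ge0$,
\begin{equation}\label{Ztail}
P[r<Z<\infty]=v_0E\big[V(X-r-1);X>r\big].
\end{equation}
Decomposing at the last ladder point in $[0,r]$ gives, for $y\ge r$,
\begin{equation}\label{over}
U(r)P[y<Z<\infty]\le P[\,S\mbox{ first enters }(r,\infty)\mbox{ at a point above }y\,].
\end{equation}
The last two relations imply
\begin{equation}\label{UVH}
v_0U(r)V(r)H_+(2r)\le1 .
\end{equation}

The function $V$ is superharmonic for the killed walk, and harmonic unless $S_n\to-\infty$ \cite{BD}. Optional stopping, as in \cite[Section 2]{U1}, yields
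\begin{equation}\label{mart}
E_x[V(S_{\tau_R});\La_R]\le V(x)\qquad(0\le x\le R),
\end{equation}
with equality unless $S_n\to-\infty$. In particular
\begin{equation}\label{upper}
h_R(x)\le V(x)/V(R)\quad(0\le x\le R),\qquad \hat\pi(R)U(R)\le1 .
\end{equation}
Finally, if $Z$ and $\hat Z$ are finite, the Wiener--Hopf factorisation \cite[XVIII.3]{F} reads
\begin{equation}\label{WH}
1-Ee^{i\theta X}=v_0^{-1}\big(1-Ee^{i\theta Z}\big)\big(1-Ee^{-i\theta\hat Z}\big).
\end{equation}

\section{Proof of Theorem \ref{thm1} and related results}

{\bf Proof of Theorem \ref{thm1}.} Let $h_{-1}$ be the indicator of $\{x\ge0\}$. We claim that for $R\ge1$ and $x\in\mathbb{Z}$,
\begin{equation}\label{rec}
\begin{split}
h_R(x)={}&(1-\lambda_R)h_{R-1}(x)+(1-\hat\lambda_R)h_{R-1}(x-1)\\
&-(1-\lambda_R-\hat\lambda_R)h_{R-2}(x-1).
\end{split}
\end{equation}
Each of the four functions of $x$ appearing here is harmonic for $S$ on $[1,R-1]$, vanishes for $x<0$ and equals $1$ for $x>R$. Their values at the two remaining points are
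$$\begin{array}{c|cccc}
&h_R(x)&h_{R-1}(x)&h_{R-1}(x-1)&h_{R-2}(x-1)\\ \hline
x=0&\pi(R)&\pi(R-1)&0&0\\
x=R&1-\hat\pi(R)&1&1-\hat\pi(R-1)&1
\end{array}$$
The coefficients on the right of (\ref{rec}) add up to $1$, so the two sides agree outside $[1,R-1]$. Both are bounded and harmonic inside, and the walk leaves $[1,R-1]$ almost surely. This proves (\ref{rec}).

Now put $k_R(x)=\bP[N_R\le x]$, with $N_{-1}=0$. Then $k_{-1}=h_{-1}$ and $k_0=h_0$. For $n\ge0$,
\begin{equation}\label{joint}
\begin{split}
\bP[N_n=x,J_n=0]&=k_n(x)-k_{n-1}(x-1),\\
\bP[N_n=x,J_n=1]&=k_{n-1}(x-1)-k_n(x-1).
\end{split}
\end{equation}
By the Markov property, for $R\ge1$,
\[
\begin{split}
\bP[N_R=x,J_R=0]={}&(1-\lambda_R)\bP[N_{R-1}=x,J_{R-1}=0]\\
&+\hat\lambda_R\bP[N_{R-1}=x,J_{R-1}=1].
\end{split}
\]
Substituting (\ref{joint}) shows that $k_R$ also satisfies (\ref{rec}). Hence $k_R=h_R$. \qed

\begin{lemma}\label{lem31} For every walk:
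\vskip1mm
{\rm (i)} $\lambda_n+\hat\lambda_n\le1$ for $n\ge0$;
\vskip1mm
{\rm (ii)} $\pi(R)V(R)+\hat\pi(R)U(R)\ge1$;
\vskip1mm
{\rm (iii)} $h_R(x)\ge\pi(R)V(x)\big[1-\hat\pi(R)U(x)\big]$ for $0\le x\le R$;
\vskip1mm
{\rm (iv)} $h_R(x)\le\dfrac{L}{L-x}\,\pi(R-L)V(x)$ for integers $0\le x<L\le R$.
\end{lemma}

\pf (i) For $n=0$ there is equality. For $n\ge1$,
$$\pi(n-1)-\pi(n)=P[S_{\tau_{n-1}}=n]\,\hat\pi(n)\le\pi(n-1)\hat\pi(n).$$
So $\lambda_n\le\hat\pi(n)$, and dually $\hat\lambda_n\le\pi(n)$. It remains to note that $\pi(n)\le h_n(n)=1-\hat\pi(n)$.

For the other parts, let $v_R(x)$ be the $P_x$-probability that $S_n=0$ for some $0\le n<\tau_R$. Then $v_R(x)\le g(x,0)/v_0=v(x)$. For $0\le x\le R$, the difference $h_R(x)-h_{R-1}(x-1)$ is the probability of leaving $[1,R]$ at the point $0$ and afterwards leaving $[0,R]$ upwards. Theorem \ref{thm1} and (\ref{joint}) therefore give
\begin{equation}\label{key}
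\bP[N_R=x,J_R=0]=\pi(R)v_R(x)\le\pi(R)v(x).
\end{equation}
Summing over $x$ gives $\bP[J_R=0]\le\pi(R)V(R)$. Adding the dual inequality proves (ii).

(iii) Let $g_R$ be the Green function of $[0,R]$. Then $v_R(y)=g_R(y,0)/g_R(0,0)$ and $g_R(0,0)\le v_0$. Hence
$$v_0v_R(y)\ge \hat g_R(0,y)=v_0v(y)-\hat E\big[g(y,S_{\tau_R});\La_R\big].$$
By (\ref{time}), $\sum_{y\le x}v_R(y)\ge V(x)[1-\hat\pi(R)U(x)]$. Now use $h_R(x)\ge\bP[N_R\le x,J_R=0]$ and (\ref{key}).

(iv) If $N_R\le x$, then $J_n=0$ and $N_n\le x$ for at least $L-x$ of the times $n\in(R-L,R]$. So by (\ref{key}),
$$(L-x)h_R(x)\le\sum_{R-L<n\le R}\bP[N_n\le x,J_n=0]\le L\pi(R-L)V(x).\eqno\qed$$

By (i) the chain can be built as follows. Independently for each $n\ge0$, give $n$ the mark $1$ with probability $\lambda_n$, the mark $0$ with probability $\hat\lambda_n$, and no mark otherwise. Then $J_n$ is the last mark in $[0,n]$. In the next lemma the walk may depend on $R$.

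\begin{lemma}\label{lem32}
Suppose that along a sequence $R\to\infty$,
$$\pi(tR)/\pi(R)\to\Pi(t),\qquad \hat\pi(tR)/\hat\pi(R)\to\hat\Pi(t)\qquad(t>0),$$
with positive continuous limits.
\vskip1mm
{\rm (i)} For $0<\ep<1$, the probability that $(\ep R,R]$ carries no mark tends to $1/[\Pi(\ep)\hat\Pi(\ep)]$.
\vskip1mm
{\rm (ii)} If $\Pi(0+)\hat\Pi(0+)=\infty$, then $N_{rR}/R$ converges in law to $\int_0^r\cJ_tdt$, where $\cJ$ is the $(\Pi,\hat\Pi)$-chain.
\vskip1mm
{\rm (iii)} If $\Pi(t)=t^{-\beta}$ and $\hat\Pi(t)=t^{-\gamma}$ with $\beta,\gamma>0$, then $\int_0^1\cJ_tdt$ has the law ${\rm Beta}(\beta,\gamma)$.
\end{lemma}

\pf By monotonicity the convergence is locally uniform. So for $0<s<t$ we have $\lambda_n\to0$ uniformly for $sR<n\le tR$, and the sum of these $\lambda_n$ tends to $\log[\Pi(s)/\Pi(t)]$. The same holds with hats. The marked points $n/R$ therefore converge in law, on compact subsets of $(0,\infty)$, to two independent Poisson processes with intensities $-d\log\Pi$ and $-d\log\hat\Pi$. This gives (i).

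For (ii), fix $\ep>0$. If $\ep'$ is small, then $(\ep',\ep)$ contains a Poisson point with probability close to $1$. On this event $\int_\ep^r\cJ_tdt$ is an almost surely continuous function of the marked points in $[\ep',r]$. The interval $(0,\ep)$ contributes at most $\ep$, and (ii) follows.

In (iii) put $\alpha=\beta+\gamma$. The points in $(0,1)$, in decreasing order, are the successive products of independent variables with density $\alpha t^{\alpha-1}$ on $(0,1)$. Their marks are independent and equal $1$ with probability $\beta/\alpha$. This is the stick-breaking construction of ${\rm Beta}(\beta,\gamma)$ \cite{Se}. \qed

\vskip2mm
Beta limits for chains that switch with probabilities of order $1/n$ are known; see Dietz and Sethuraman \cite{DS} and Engl\"ander and Volkov \cite{EV}. What we need in addition is a converse.

\section{Proof of Theorem \ref{thm2}}

In this preamble and in Sections 4.1 and 4.3, we suppose that (\ref{lim}) holds on $I$. Only convergence at the continuity points of $Q$ is used.

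If $Q(\xi)=1$ for some $\xi\in I$, then (\ref{mult}) gives $h_R(\xi^kR)\to1$ for every $k$. Hence (\ref{lim}) holds on $(0,1)$ with $Q\equiv1$. The case $Q(\xi)=0$ is dual. So we may assume $0<Q<1$ on $I$. Taking $x=0$ in (\ref{mult}) and in its dual, we then find
\begin{equation}\label{doub}
\inf_m\frac{\pi(\kappa m)}{\pi(m)}>0,\qquad \inf_m\frac{\hat\pi(\kappa m)}{\hat\pi(m)}>0\qquad(\kappa>1).
\end{equation}
Consequently the sums
$$\Sigma(m,\kappa)=\sum_{m<n\le\kappa m}\lambda_n,\qquad \hat\Sigma(m,\kappa)=\sum_{m<n\le\kappa m}\hat\lambda_n$$
are bounded in $m$. Put $\xi_n=N_{n-1}/n$, so that
\begin{equation}\label{step}
\xi_{n+1}-\xi_n=(J_n-\xi_n)/(n+1).
\end{equation}
By Theorem \ref{thm1}, $\bP[\xi_n\le\xi]\to Q(\xi)$ at the continuity points of $Q$ in $I$.

\sub{4.1}{Proof that {\rm (a)} implies {\rm (b)}.}

For $\ph\in C_c(I)$ write $q(\ph)=\int\ph\,dQ$. By (a), $q\ne0$. Put
$$M_n(\ph)=\bE\,\ph(\xi_n),\qquad G_n(\ph)=\bE[\ph(\xi_n)J_n],\qquad d_n=1-\lambda_n-\hat\lambda_n .$$
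Then $M_n(\ph)\to q(\ph)$, and $0\le d_n\le1$ by Lemma \ref{lem31}(i). We shall show that $G_n$ converges too, and then read off the switching rates.

Given $J_0,\dots,J_n$, the value of $\xi_{n+1}$ is known and $J_{n+1}$ has mean $\lambda_{n+1}+d_{n+1}J_n$. So for smooth $\ph$ on $[0,1]$, (\ref{step}) and Taylor's formula give
\begin{align}
M_{n+1}(\ph)&=M_n(\ph)+n^{-1}\big[G_n(\ph')-M_n(\xi\ph')\big]+O(n^{-2}),\label{M}\\
G_{n+1}(\ph)&=\lambda_{n+1}M_{n+1}(\ph)+d_{n+1}\big[G_n(\ph)+n^{-1}G_n((1-\xi)\ph')\big]+O(n^{-2}).\label{G}
\end{align}
From now on $\ph\in C_c^\infty(I)$.

\vskip2mm
{\it Step 1: convergence on average.} Let $\psi(\xi)=\int_0^\xi\ph$. Then $M_n(\psi)=\int\ph(\xi)\bP[\xi_n>\xi]d\xi$ converges. Summing (\ref{M}) for $\psi$ gives, for each $\kappa>1$,
\begin{equation}\label{ces}
\sum_{m\le n<\kappa m}n^{-1}G_n(\ph)\longrightarrow q(\xi\ph)\log\kappa\qquad(m\to\infty).
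\end{equation}
Next sum (\ref{G}), using (\ref{ces}) for $(1-\xi)\ph'$ and the boundedness of $\Sigma$ and $\hat\Sigma$. The result is
\begin{equation}\label{sumG}
\begin{split}
G_{\kappa m}(\ph)-G_m(\ph)={}&\sum_{m<n\le\kappa m}\big[\lambda_nM_n(\ph)-(\lambda_n+\hat\lambda_n)G_{n-1}(\ph)\big]\\
&+q\big(\xi(1-\xi)\ph'\big)\log\kappa+o(1).
\end{split}
\end{equation}

{\it Step 2: $q$ is not concentrated at one point.} Suppose it is concentrated at $\xi_*\in I$, and take $\ph$ with $\ph(\xi_*)=0$ and $\ph'(\xi_*)=1$. Both $|G_n(\ph)|$ and $|M_n(\ph)|$ are at most $M_n(|\ph|)$, which tends to $0$. Then (\ref{sumG}) forces $q(\xi(1-\xi)\ph')=0$, a contradiction. It follows that the functionals $\ph\mapsto q(\ph)$ and $\ph\mapsto q(\xi\ph)$ are linearly independent.

\vskip2mm
{\it Step 3: short time intervals carry few marks.} We claim that
\begin{equation}\label{short}
\lim_{\kappa\downarrow1}\limsup_{m\to\infty}\big[\Sigma(m,\kappa)+\hat\Sigma(m,\kappa)\big]=0 .
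\end{equation}
By Step 2 we can choose $\ph$ with $q(\ph)=0$ and $q(\xi\ph)=1$. By (\ref{ces}) there are integers $j\in[m/\kappa,m]$ and $k\in[\kappa m,\kappa^2m]$ with
$$G_j(\ph)\le1+o(1),\qquad G_k(\ph)\ge1-o(1).$$
Iterate (\ref{G}) from $j$ to $k$. Since $M_n(\ph)\to0$ and $\Sigma$ is bounded,
$$G_k(\ph)\le d_{j+1}\cdots d_k\,G_j(\ph)+C\log\kappa+o(1),$$
where $C$ depends only on $\ph$. Therefore
$$\exp\{-\Sigma(m,\kappa)-\hat\Sigma(m,\kappa)\}\ge d_{j+1}\cdots d_k\ge1-C\log\kappa-o(1),$$
which proves (\ref{short}).

\vskip2mm
{\it Step 4: regular variation.} For every $\ph$, (\ref{G}) and (\ref{short}) give
$$\lim_{\kappa\downarrow1}\limsup_{m\to\infty}\max_{m\le n\le\kappa m}|G_n(\ph)-G_m(\ph)|=0 .$$
Together with (\ref{ces}) this shows that $G_m(\ph)\to q(\xi\ph)$. Now (\ref{sumG}) becomes
$$\Sigma(m,\kappa)\,q((1-\xi)\ph)-\hat\Sigma(m,\kappa)\,q(\xi\ph)\longrightarrow-q\big(\xi(1-\xi)\ph'\big)\log\kappa .$$
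By Step 2 the pair $\big(q((1-\xi)\ph),q(\xi\ph)\big)$ can be made equal to $(1,0)$ and to $(0,1)$. Hence there are $\beta,\gamma\ge0$ such that
$$\Sigma(m,\kappa)\to\beta\log\kappa,\qquad\hat\Sigma(m,\kappa)\to\gamma\log\kappa\qquad(\kappa>1).$$
By (\ref{short}), $\lambda_n$ and $\hat\lambda_n$ tend to $0$. Thus $\pi(\kappa m)/\pi(m)\to\kappa^{-\beta}$ and $\hat\pi(\kappa m)/\hat\pi(m)\to\kappa^{-\gamma}$.

If exactly one of $\beta,\gamma$ vanishes, Lemma \ref{lem32}(ii) shows that $\xi_n$ tends to $0$ or to $1$ in probability. If both vanish, Lemma \ref{lem32}(i) shows that $\xi_n-J_n\to0$ in probability. Either way $q=0$. So $\beta,\gamma>0$, and (b) holds.

\sub{4.2}{Completion of the proof of {\rm (i)}.}

Assume (b) and write $\Phi=\Phi_{\beta,\gamma}$. Theorem \ref{thm1} and Lemma \ref{lem32} give
\begin{equation}\label{beta}
h_R(\xi R)\to\xi^\beta\Phi(\xi)\qquad\mbox{uniformly for }0\le\xi\le1 .
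\end{equation}
Let $0<\ep<1$ and $0\le x\le\ep^2R$. By (\ref{upper}), $\hat\pi(R)U(x)\le\hat\pi(R)/\hat\pi(\ep^2R)\to\ep^{2\gamma}$. Parts (iii) and (iv) of Lemma \ref{lem31}, with $L=\lfloor\ep R\rfloor$, now give, uniformly in these $x$,
\begin{equation}\label{bdry}
1-\ep^{2\gamma}-o(1)\le\frac{h_R(x)}{\pi(R)V(x)}\le(1-\ep)^{-1-\beta}+o(1).
\end{equation}
Let $x\to\infty$ with $R=\lceil x/\ep^2\rceil$. Then $h_R(x)\pi(x)/\pi(R)\to\Phi(\ep^2)$ by (\ref{beta}). Comparing with (\ref{bdry}) and letting $\ep\downarrow0$, we obtain
$$\pi(x)V(x)\to\Phi(0).$$
Thus $V$ varies regularly with index $\beta$, and dually $U$ does so with index $\gamma$. Subadditivity gives $\beta,\gamma\le1$. Formula (\ref{unif}) follows from (\ref{beta}) for $x\ge\ep^2R$ and from (\ref{bdry}) for $x\le\ep^2R$, since $\ep$ is arbitrary.

We turn to (c). As $U$ and $V$ are unbounded, $Z$ and $\hat Z$ are finite. Karamata's theorem \cite[XIII.5]{F} gives
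$$\Gamma(1+\gamma)U(R)\big(1-Ee^{-sZ/R}\big)\to s^\gamma\qquad(s>0).$$
So the sum of $\lfloor\Gamma(1+\gamma)U(R)\rfloor$ independent copies of $Z/R$ converges in law, and the limit has Laplace transform $e^{-s^\gamma}$. Passing to characteristic functions \cite[XVII.1]{F},
$$\Gamma(1+\gamma)U(R)\big(1-Ee^{i\theta Z/R}\big)\to(-i\theta)^\gamma .$$
Combine this and its dual with (\ref{WH}). With $n(R)=v_0\Gamma(1+\beta)\Gamma(1+\gamma)U(R)V(R)$ we get
$$n(R)\big(1-Ee^{i\theta X/R}\big)\to(-i\theta)^\gamma(i\theta)^\beta .$$
The limit is the characteristic exponent of a strictly stable law with index $\alpha=\beta+\gamma$ and positivity parameter $\rho=\gamma/\alpha$ \cite[Chapter VIII]{Be}. Since $n(\cdot)$ varies regularly with index $\alpha>0$, there are $c_k$ with $n(c_k)\sim k$. This proves (c), with the stated parameters.

Finally, (c)$\Rightarrow$(a) is Rogozin's theorem \cite{R}; see also the account in \cite[Section 1]{U1}. This completes the proof of (i).

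\sub{4.3}{Constant limits.}

Let $Q\equiv p\in(0,1)$ on $I$. We first extend the convergence to $(0,1)$. Fix $I'=[\xi_*-\ep,\xi_*+\ep]\subset I$, so that $\bP[\xi_n\in I']\to0$. Let $K_n$ be the indicator of $\{\xi_n>\xi_*\}$.

If $K_n\ne K_{n+1}$, then (\ref{step}) shows that $\xi_j\in I'$ for $n\le j\le n+\ep n-1$. The mean number of $j\in[m,2\kappa m]$ with $\xi_j\in I'$ is $o(m)$. So for each $\kappa>1$,
\begin{equation}\label{Kconst}
\bP[\,K\mbox{ is not constant on }[m,\kappa m]\,]\to0 .
\end{equation}
Take an integer $\kappa$ with $1/\kappa<\xi_*<1-1/\kappa$. If $J$ is constant on $[m,\kappa m]$, then $K_{\kappa m}=J_m$. By (\ref{doub}), the conditional probability of this event given $J_0,\dots,J_m$ is bounded below. Hence (\ref{Kconst}) implies $\bP[J_m\ne K_m]\to0$. Using (\ref{Kconst}) once more,
$$\bE|\xi_R-K_R|\le\frac1R\sum_{n<R}\bP[J_n\ne K_R]\to0 .$$
Since $\bP[K_R=0]\to p$, we conclude that $h_R(\xi R)\to p$ for every $0<\xi<1$. This completes the proof of the first assertion of the theorem.

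Now start the walk at $0$, let $\tau$ be its exit time from $[-r,r]$, and fix an integer $M\ge3$. The strong Markov property gives
$$h_{2r}(r)-h_{(2M+1)r}(r)\ge P[r<S_\tau\le Mr]\,\big[1-h_{(2M+1)r}((M+1)r)\big].$$
The left side tends to $0$ and the last bracket to $1-p$. Thus $P[S_\tau>Mr]$ and $P[S_\tau>r]$ both tend to $p$. On the other hand,
$$P[S_\tau>Mr]\le H_+((M-1)r)E\tau\le H_+(2r)E\tau\le P[S_\tau>r].$$
So $H_+((M-1)r)E\tau\to p$ for every $M\ge3$, and dually $H_-((M-1)r)E\tau\to1-p$. By monotonicity, $H$ varies slowly and $H_+/H\to p$.

Conversely, suppose that $H$ varies slowly and $H_+/H\to p$. The first step of modulus greater than $R$ is positive with probability tending to $p$. The moduli of the earlier steps have expected sum $E[|X|;|X|\le R]/H(R)$, which is $o(R)$ by Karamata's theorem. Hence $h_R(\xi R)\to p$ for $0<\xi<1$. Theorem \ref{thm2} is proved. \qed

\section{Proof of Theorem \ref{thm3}}

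We show that (\ref{VV}) and (\ref{crit}) are both equivalent to one property of the subsequential scaling limits of $S$.

\sub{5.1}{Limit processes.}

We use Pruitt's time scale \cite{P}, $n_R=R^2/D(R)$, which tends to infinity with $R$. Since $x^2H(x)\le2c(x)$, we have $n_RH(tR)\le2(t\wedge1)^{-2}$. By Helly's theorem every real sequence $R\to\infty$ has a subsequence along which
$$n_RH_\pm(tR)\to H^Y_\pm(t),\qquad \frac{n_RA(tR)}R\to A^Y(t),\qquad \frac{n_Rc(tR)}{R^2}\to c^Y(t).$$
The first convergence holds at continuity points. The other two, once arranged for $t=1$, hold for all $t>0$, and
\begin{equation}\label{AY}
A^Y(t)=A^Y(1)+\int_1^t\big[H_+^Y(s)-H_-^Y(s)\big]ds .
\end{equation}

These limits are the characteristics of a L\'evy process $Y$, which we call a {\it limit process}. Its L\'evy measure has tails $H^Y_\pm$, its Gaussian variance is $2c^Y(0+)$, and $A^Y(t)$ is its drift for the truncation function $(y\wedge t)\vee(-t)$. It jumps to absorbing states $\pm\infty$ at the rates $H_\pm^Y(\infty)$. Since $c^Y(1)+|A^Y(1)|=1$, it is not identically zero.

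Cut the steps of $S$ at $\pm KR$ and the jumps of $Y$ at $\pm K$. Then $S_{n_Rt}/R$ converges to $Y_t$ in the Skorokhod topology \cite[Chapter VII]{JS}. No cutting is needed if $H^Y_\pm(\infty)=0$. Cutting at $K>a+b$ does not affect the side of exit from $[-a,b]$. So for $a,b>0$ the portmanteau theorem gives
\begin{equation}\label{port}
\begin{split}
\liminf P[\,S\mbox{ leaves }&[-aR,bR]\mbox{ upwards}\,]\\
&\ge P\big[\,Y_t>b\mbox{ and }\textstyle\inf_{s\le t}Y_s>-a\mbox{ for some }t\,\big],
\end{split}
\end{equation}
together with the dual inequality.

Say that $Y$ is of {\it type 1} if it has no upward jumps, does not jump to $-\infty$, and has $EY_1\ge0$. Say that it is of {\it type 2} if it is non-decreasing.

\begin{lemma}\label{lem51}
Condition (\ref{crit}) holds if and only if every limit process is of type 1 or of type 2.
\end{lemma}

\pf By (\ref{AY}), $Y$ is of type 1 exactly when $H_+^Y\equiv0$ and $A^Y\ge0$. In that case $\delta_1(R)\to0$ along the subsequence.

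Let $Y$ be of type 2, so that $H_-^Y\equiv0$, $A^Y\ge0$ and $c^Y(0+)=0$. For $t\le x$ we have $A^-(t)\le A^-(x)+\int_t^xH_+$, and hence
$$\int_0^x\big[tH_-(t)+A^-(t)\big]dt\le c(x)+xA^-(x).$$
Use this with $x=\ep R$, and bounded convergence for the integral over $[\ep R,R]$. We get $\limsup\delta_2(R)\le c^Y(\ep)$, so $\delta_2(R)\to0$. This proves the `if' part.

Conversely, assume (\ref{crit}) and let $Y$ not be of type 1. Then $H_+^Y(t)>0$ or $A^Y(t)<0$ at some continuity point $t$ of $H_+^Y$. So $\delta_1(tR)$ has a positive limit, and $\delta_2(tR)\to0$. As $D(tR)=O(D(R))$, this means that
\begin{equation}\label{small}
\int_0^{tR}\big[sH_-(s)+A^-(s)\big]ds=o(D(R)).
\end{equation}
It follows that $H_-^Y\equiv0$ and that $A^Y\ge0$ on $(0,t)$. By (\ref{AY}), $A^Y$ is non-decreasing and $\int_0^1H_+^Y<\infty$. Integration by parts gives
$$c(x)=xA(x)+\int_0^x[2sH_-(s)-A(s)]\,ds .$$
With (\ref{small}) this yields $c^Y(\ep)\le\ep A^Y(\ep)$ for $\ep<t$, so $Y$ has no Gaussian part. Thus $Y$ is a subordinator with drift $A^Y(0+)\ge0$, and is of type 2. \qed

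\sub{5.2}{Sufficiency.}

Assume (\ref{crit}). By (\ref{upper}) it suffices to prove
\begin{equation}\label{goal}
h_R(x)\ge\{1-o(1)\}V(x)/V(R)\qquad\mbox{uniformly for }0\le x\le R
\end{equation}
along every sequence of integers that has a limit process $Y$.

\vskip2mm
{\it The case when $Y$ is of type 1.} As in \cite[Section 3.2]{U1}, we use equality in (\ref{mart}). The process $Y$ is unbounded above and enters $(0,\infty)$ immediately \cite[Section VII.1]{Be}. Fix $0<\ep<1$ and put $r=\lfloor\ep R\rfloor$.

The time at which $S$ first exceeds $r$ is $O(n_R)$ in probability, while $n_RH_+(r)\to0$. So with probability tending to $1$, $S$ exceeds $r$ before making a step larger than $r$. In particular $S$ does not drift to $-\infty$, and by (\ref{over})
$$U(r)P[2r<Z<\infty]\to0 .$$
If $X>4r$, then $R+X\le C_\ep(X-2r-1)$. Subadditivity, (\ref{time}) and (\ref{Ztail}) therefore give
\begin{align*}
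E_x\big[V(S_{\tau_R});S_{\tau_R}>R+4r\big]&\le E_x\tau_R\cdot E[V(R+X);X>4r]\\
&\le C'_\ep V(x)U(r)P[2r<Z<\infty]=o(V(x)),
\end{align*}
uniformly in $x$. Equality in (\ref{mart}) now shows that $V(R+4r)h_R(x)\ge\{1-o(1)\}V(x)$. By (\ref{upper}),
$$V(R)/V(R+4r)\ge h_{R+4r}(R).$$
By (\ref{port}), the lower limit of the right side tends to $1$ as $\ep\downarrow0$. This proves (\ref{goal}).

\vskip2mm
{\it The case when $Y$ is of type 2 but not of type 1.} Then $Y$ has upward jumps, so $\liminf n_RH_+(2\ep R)>0$ for some $\ep>0$. By (\ref{UVH}) and subadditivity, $U(R)V(R)=O(n_R)$. Put $r=\lfloor R/3\rfloor$. Then $n_RH_-(r)\to0$, and $h_R(r)\to1$ by (\ref{port}).

A walk that goes from $R$ to the negative half-line without exceeding $R$ must first leave $[R-r,R]$ downwards. It does so by a step below $-r$, or else it lands at a point $\ge r$. Using the dual of (\ref{time}), we get
$$\hat\pi(R)\le v_0V(r)H_-(r)+\hat\pi(r)[1-h_R(r)].$$
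Since $\hat\pi(r)U(R)\le3\hat\pi(r)U(r)\le3$, it follows that $\hat\pi(R)U(R)\to0$. Parts (ii) and (iii) of Lemma \ref{lem31} give
$$h_R(x)\ge\big[1-\hat\pi(R)U(R)\big]^2\,V(x)/V(R),$$
and (\ref{goal}) follows.

\sub{5.3}{Necessity.}

Assume (\ref{VV}) and let $Y$ be a limit process.

Suppose first that $Y$ has no upward jumps. If it is not of type 1, then $Y_t\to-\infty$, and $e^{aY_t}$ is a supermartingale for some $a>0$. The dual of (\ref{port}) gives, for integers $b\ge1$,
$$\limsup h_{(b+2)R}(R)\le P[\sup Y\ge b]\le e^{-ab}.$$
But (\ref{VV}) and subadditivity give $\liminf h_{(b+2)R}(R)\ge1/(b+2)$. For large $b$ this is a contradiction, so $Y$ is of type 1.

Suppose next that $H_+^Y(4\ep)>0$ for some $\ep>0$. Fix $t>0$ and put
$$r=\lfloor tR\rfloor,\qquad l=\lfloor(\ep\wedge\tfrac t2)R\rfloor,\qquad x=r-l .$$
The walk started at $x$ stays in $[r-2l,r]$ for a mean time of order at least $n_R$. From this interval any step larger than $3\ep R$ takes it above $r+\ep R$. Hence $P_x[S_{\tau_r}>r+\ep R]\ge c_0>0$ for large $R$. By (\ref{mart}),
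$$c_0\big[V(r+\ep R)-V(r)\big]\le V(x)-V(r)h_r(x),$$
and the right side is $o(V(r))$ by (\ref{VV}). As $t$ is arbitrary, $V(sR)/V(tR)\to1$ for all $0<s<t$. By (\ref{VV}) again,
\begin{equation}\label{one}
h_{tR}(sR)\to1\qquad(0<s<t).
\end{equation}
If $Y$ took negative values with positive probability, the right side of the dual of (\ref{port}) would be positive for some $a$ and $b$, contrary to (\ref{one}). So $Y$ is of type 2.

Lemma \ref{lem51} now gives (\ref{crit}), and Theorem \ref{thm3} is proved. \qed

\vskip2mm
If $P_R(\La_{2R})\to1$, then (\ref{one}) holds by (\ref{mult}). All limit processes are then of type 2, so (\ref{VV}) holds, as claimed in Section 1.3.

\section{Proof of Theorem \ref{thm4} and Proposition \ref{prop1}}

{\bf Proof of Theorem \ref{thm4}.} For an integer $R$ put $n=\lfloor\sqrt R\rfloor$, and consider the walk with step $\lfloor RY_{1/n}\rfloor$. Then $S_{nt}/R$ converges to $Y_t$ in the Skorokhod topology. By regularity and quasi-left-continuity, the event on the right of (\ref{port}) and its dual have total probability $1$. Hence
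$$h_{rR}(xR)\to Q_r(x)\qquad(0<x<r).$$
For the same reasons $Q_r(x)$ is jointly continuous for $r>0$ and $0\le x\le r$, with $Q_r(0)=0$ and $Q_r(r)=1$. Regularity and the strong Markov property give $0<Q_r(x)<1$ for $0<x<r$.

For $0<s<t$, (\ref{mult}) gives
$$1\ge\pi(tR)/\pi(sR)\ge h_{tR}(sR)\to Q_t(s),$$
and dually for $\hat\pi$. So the hypothesis of Lemma \ref{lem32} holds along a subsequence, with some positive continuous non-increasing functions $\Pi$ and $\hat\Pi$. By Theorem \ref{thm1} and Lemma \ref{lem32}(i),
$$\frac1{\Pi(\ep)\hat\Pi(\ep)}\le Q_1(2\ep)+1-Q_1(1-2\ep)\longrightarrow0\qquad(\ep\downarrow0).$$
Lemma \ref{lem32}(ii) therefore applies and gives the asserted formula for $Q_r(x)$. There is no mark $1$ in $(0,1]$ with probability $1/\Pi(0+)$, and in that event $\int_0^1\cJ_tdt=0$. Since $Q_1(0)=0$, we have $\Pi(0+)=\infty$. Dually $\hat\Pi(0+)=\infty$.

It remains to identify $\Pi$. Apply parts (iii) and (iv) of Lemma \ref{lem31} to the intervals $[0,tR]$ and $[0,R]$, with starting point $xR$ and $L=\lfloor\sqrt x\,R\rfloor$. Use also $U(xR)\le1/\hat\pi(xR)$. The factor $V(xR)$ cancels in the ratio, and for small $x$ we obtain in the limit
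$$\frac{(1-\sqrt x)\,\Pi(t)}{\Pi(1-\sqrt x)}\Big(1-\frac{\hat\Pi(t)}{\hat\Pi(x)}\Big)
\le\frac{Q_t(x)}{Q_1(x)}
\le\frac{\Pi(t-\sqrt x)}{(1-\sqrt x)\big(1-1/\hat\Pi(x)\big)} .$$
Both bounds tend to $\Pi(t)$ as $x\downarrow0$. The formula for $\hat\Pi$ is dual. \qed

\vskip3mm
{\bf Proof of Proposition \ref{prop1}.} If $EX^2<\infty$ and $EX=0$, then (c) holds and $Q(\xi)=\xi$ by Donsker's theorem. Otherwise $D(R)\to\infty$. Pruitt's bound \cite{P} states that the mean exit time from $[-R,R]$ is at most $CR^2/D(R)$, which is then $o(R^2)$.

Let $X'=\lfloor X+\Theta\rfloor$, with $\Theta$ uniform on $[0,1)$ and independent of $X$. Then $|X'-X|\le1$ and $E[X'-X\,|\,X]=0$. Let $S'$ be the corresponding walk on $\mathbb{Z}$, with exit probabilities $h'_R$. By Doob's inequality, the sum of the rounding errors stays $o(R)$ in probability until $S$ leaves $[0,R]$. So for every $\ep>0$,
$$h'_R((\xi-\ep)R)-o(1)\le P_{\xi R}(\La_R)\le h'_R((\xi+\ep)R)+o(1).$$
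Thus (\ref{lim}) holds at the continuity points of $Q$ for $S$ if and only if it does for $S'$.

The tail condition in (ii) is the same for $X$ and $X'$. So is (c): when $EX^2=\infty$ it forces $c_n/\sqrt n\to\infty$, and when $EX^2<\infty$ and $EX\neq 0$ it fails for both walks. It remains to apply Theorem \ref{thm2} to $S'$. \qed

\end{document}
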